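\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{maincoro}[maintheorem]{Corollary}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}
\newtheorem{question}{\bf Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\UU}{\mathcal U}
\newcommand{\dif}{{\rm Diff}}
\newcommand{\diffid}{{\rm Diff}_{Id}}
\newcommand{\id}{{\rm Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fhi}{\varphi}
\renewcommand{\d}{\mathrm{d}}

\title{The Teichmüller space of a compact hyperbolic surface lamination}
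\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Teichmüller space of any compact hyperbolic surface lamination, other than a finite union of closed surfaces, is real analytically diffeomorphic to the space of continuous maps from a complete transversal to a half-plane. This classifies these spaces up to diffeomorphism. We also show that the hyperbolic metrics always form a trivial principal bundle over Teichmüller space, and that the group of leafwise diffeomorphisms isotopic to the identity is always contractible.
\end{abstract}

\tableofcontents

\section*{Introduction}

For a closed hyperbolic surface three facts go together: Teichmüller space is a Euclidean space, the hyperbolic metrics form a trivial principal bundle over it, and the identity component of the diffeomorphism group is contractible \cite{EE}. Sullivan \cite{Sullivan} attached a Teichmüller space $T(X)$ to every compact lamination $X$ by hyperbolic surfaces. Alvarez and Lessa \cite{AL} proved analogues of the three facts for the Hirsch foliation. In particular they showed that its Teichmüller space is homeomorphic to $C(S^1,\R_+^\ast\times\R)$, where the circle is a transversal of the foliation.

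Here we prove the three statements for all compact hyperbolic surface laminations, and we replace the homeomorphism by a real analytic diffeomorphism. Nothing is assumed about minimality, orientability, holonomy or the topology of the leaves. We call $X$ \emph{trivial} if it is a finite union of closed surfaces, and we give $T(X)$ the analytic structure coming from Sullivan's laminated Bers embedding.

\begin{maintheorem}\label{theorema}
Let $X$ be a non-trivial compact hyperbolic surface lamination and $K$ a compact complete transversal. Then $T(X)$ is real analytically diffeomorphic to $C(K,\R_+^\ast\times\R)$.
\end{maintheorem}

Fix a point $g_0$ in the space $H(X)$ of hyperbolic metrics on $X$. Let $Q(X)$ be the Banach space of continuous quadratic differentials which are holomorphic along the leaves of $(X,g_0)$, and $\diffid(X)$ the group of leafwise diffeomorphisms isotopic to the identity. To each $\fhi\in Q(X)$ we will associate a \emph{model metric} $g_\fhi\in H(X)$, for which the identity $(X,g_0)\to(X,g_\fhi)$ is leafwise harmonic with Hopf differential $\fhi$.

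\begin{maintheorem}\label{theoremb}
For every compact hyperbolic surface lamination, the map $(\fhi,f)\mapsto f_\ast g_\fhi$ is a homeomorphism from $Q(X)\times\diffid(X)$ to $H(X)$, and $\fhi\mapsto[g_\fhi]$ is a real analytic diffeomorphism from $Q(X)$ to $T(X)$. In particular $H(X)\to T(X)$ is a trivial principal $\diffid(X)$ bundle.
\end{maintheorem}

\begin{maintheorem}\label{theoremc}
For every compact hyperbolic surface lamination, $\diffid(X)$ is contractible.
\end{maintheorem}

Theorem \ref{theorema} gives a complete classification. If $X$ has countably many leaves, its \emph{depth} is the last ordinal at which the Cantor--Bendixson derivative of a complete transversal is non-empty.

\begin{maincoro}\label{corod}
The Teichmüller spaces of any two non-trivial compact hyperbolic surface laminations are homeomorphic. They are $C^1$ diffeomorphic, or equivalently real analytically diffeomorphic, if and only if one of the following holds.
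\begin{enumerate}
\item Both laminations have uncountably many leaves.
\item Both have countably many leaves, and their depths $\alpha\le\alpha'$ satisfy $\alpha'<\alpha\cdot\omega$.
\end{enumerate}
\end{maincoro}

Thus $T(X)$ is real analytically diffeomorphic to $C(S^1,\R_+^\ast\times\R)$ for every non-trivial minimal lamination, and for every foliation of positive codimension of a closed manifold by hyperbolic surfaces.

Few results were available for arbitrary laminations. Candel \cite{Candel} proved the uniformization theorem, and Sullivan \cite{Sullivan} embedded $T(X)$ as an open set in a Banach space of quadratic differentials. Deroin \cite{Deroin} showed that $T(X)$ is infinite dimensional if some leaf is simply connected. Alvarez and Smith \cite{AS} extended this to all non-trivial laminations, which is the strongest general statement we know of. Global descriptions had been given for three kinds of examples: laminations associated with expanding circle maps \cite{Sullivan,Ghys}, the universal hyperbolic solenoid \cite{Saric,BV}, and the Hirsch foliation \cite{AL}. An Earle--Eells theorem for the universal solenoid appears in \cite{Verjovsky}.

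The coordinates of \cite{AL} are lengths and twists along a pants decomposition. A general lamination may have no closed geodesic at all, so we use instead the parametrization by Hopf differentials, due for closed surfaces to Hitchin \cite{Hitchin} and Wolf \cite{Wolf}. On the disk it was developed by Wan \cite{Wan} and by Tam and Wan \cite{TW}, and completed by Markovic's solution of the Schoen conjecture \cite{Markovic}. We rely on these results and on the uniform estimate of Benoist and Hulin \cite{BH}. The identification of $T(X)$ with $Q(X)$ is canonical once $g_0$ is chosen. The further identification with functions on $K$ is not, and it does not consist of Fenchel--Nielsen coordinates.

The second half of the work is to prove that $Q(X)$ is isomorphic to $C(K)$. We show that each space is complemented in the other. This is the strategy of Lindenstrauss and Pełczyński \cite{LP} for Bergman spaces, which Fletcher \cite{Fletcher} applied to Teichmüller spaces of Riemann surfaces. The delicate case is that of countably many leaves, where we must interpolate continuous functions by holomorphic differentials near a closed leaf with arbitrary holonomy. Deroin \cite{Deroin}, following Ghys \cite{Ghys}, did such an interpolation with Poincaré series near points of large injectivity radius. We dispense with that hypothesis by summing the translates of a differential which vanishes on a whole orbit except at one point.

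In general the diffeomorphism of Theorem \ref{theorema} cannot be made holomorphic (see Remark \ref{notholomorphic}). We leave the following question open.

\begin{question}
Does the complex manifold $T(X)$ determine a non-trivial minimal lamination $X$, as Royden's theorem would suggest?
\end{question}

The paper is organized as follows. Section \ref{sectionpreliminaries} fixes the definitions and recalls the Banach space theory we need. Section \ref{sectiondisk} deals with harmonic maps of the disk. In Section \ref{sectionmodels} we construct the model metrics, deform every metric to one of them, and prove analyticity. Section \ref{sectionbanach} identifies $Q(X)$. In Section \ref{sectionconclusion} we treat non-orientable laminations and finish the proofs.

\section{Preliminaries}\label{sectionpreliminaries}

\subsection{Hyperbolic metrics and Teichmüller space}

\paragraph{Laminations.} Let $\D$ be the unit disk. A \emph{compact surface lamination} is a compact metrizable space $X$ with an atlas of flow boxes $\D\times T$, where $T$ is locally compact and metrizable. Changes of coordinates are locally of the form $(z,t)\mapsto(a(z,t),b(t))$, with all $z$-derivatives of $a$ continuous in $(z,t)$. A leafwise tensor or map is \emph{smooth} if all its leafwise derivatives are continuous on $X$. The \emph{smooth topology} is that of uniform convergence together with locally uniform convergence of these derivatives in flow boxes.

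We let $H(X)$ be the space of smooth leafwise metrics of curvature $-1$. The lamination is \emph{hyperbolic} if $H(X)\neq\emptyset$. We assume this from now on and fix $g_0\in H(X)$. By compactness, any leafwise metric is bi-Lipschitz to $g_0$, and the leaves are complete with injectivity radius bounded below.

\paragraph{Teichmüller space.} Let $\dif(X)$ be the group of smooth homeomorphisms which map each leaf diffeomorphically to itself, with the smooth topology. It acts continuously on $H(X)$. Its arc-connected component of the identity is $\diffid(X)$, and $T(X)=H(X)/\diffid(X)$ has the quotient topology.

\paragraph{Uniformization.} Candel's theorem \cite{Candel} states that on a compact lamination with a smooth metric whose leaves are all of hyperbolic conformal type, the leafwise Poincaré metric is smooth. So every smooth metric $g$ on $X$ is conformal to a unique $U(g)\in H(X)$. If $g^n\to g$, the theorem applied to the lamination $X\times(\N\cup\{\infty\})$ shows that $U(g^n)\to U(g)$. Hence
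\begin{equation}\label{contraction}
(s,g)\mapsto g_s=U\big((1-s)g_0+sg\big),\qquad s\in[0,1],
\end{equation}
is a contraction of $H(X)$ to $g_0$.

\subsection{Universal covers of the leaves}

\emph{Until Section \ref{sectionconclusion} we assume that the leaves are continuously oriented.}

Let $g_\D=\sigma|\d z|^2$, where $\sigma=4/(1-|z|^2)^2$. We write $d$ and $\Delta$ for its distance and Laplacian, and $G$ for its group of orientation preserving isometries.

Following Sullivan, let $\UU$ be the set of orientation preserving locally isometric covers $u$ from $\D$ to the leaves of $(X,g_0)$. The derivative at $0$ identifies $\UU$ with the unit tangent bundle of $X$, so $\UU$ is compact. The map $(u,z)\mapsto u(z)$ is smooth, by the dependence of geodesics on parameters.

A leafwise tensor $\eta$ on $X$ is the same as a family $\eta_u=u^\ast\eta$ of tensors on $\D$ such that $\eta_{u\circ\gamma}=\gamma^\ast\eta_u$ for all $\gamma\in G$. The tensor is continuous (resp.\ smooth) when $u\mapsto\eta_u$ is continuous in $C^0_{loc}$ (resp.\ $C^\infty_{loc}$). A sequence $\eta^n$ converges smoothly to $\eta$ when $\eta^n_{u_n}\to\eta_u$ in $C^\infty_{loc}$ for every convergent sequence $u_n\to u$.

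\begin{lemma}\label{boundedlift}
For $f\in\diffid(X)$ and $u\in\UU$ there is a diffeomorphism $\tilde f$ of $\D$, at bounded distance from the identity, with $u\circ\tilde f=f\circ u$.
\end{lemma}

\begin{proof}
Let $f_s$ be a path in $\dif(X)$ from the identity to $f$. Cover $X$ by finitely many flow boxes whose plaques have uniformly bounded diameter. By uniform continuity there is $N$ such that every path $s\mapsto f_s(x)$ is a concatenation of $N$ subpaths, each contained in one of these boxes. A leaf contains only countably many plaques of a box, and a connected countable metric space is a point, so each subpath stays in one plaque. Thus $f_s$ restricts to a homotopy of the leaf $u(\D)$. Its lift starting at the identity moves points by at most $N$ times the bound on the diameters.
\end{proof}

\subsection{Transversals and spaces of continuous functions}

A \emph{compact complete transversal} is a finite union $K$ of sets $\{0\}\times A_i$ in flow boxes $\D\times T_i$, with $A_i$ compact, such that every leaf meets some $\{0\}\times{\rm int}\,A_i$. Each leaf meets each $\{0\}\times T_i$ in a countable set. So $K$ is countable if and only if $X$ has countably many leaves.

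Let $A^{(\alpha)}$ denote the Cantor--Bendixson derivative of order $\alpha$ of a space $A$. The \emph{height} of a non-empty countable compact metrizable space $A$ is the largest $\alpha$ with $A^{(\alpha)}\ne\emptyset$. Since transverse changes of coordinates are local homeomorphisms, the sets $\D\times T^{(\alpha)}$ fit together into a closed union of leaves $X^{(\alpha)}$.

Suppose $X$ has countably many leaves. By compactness there is a largest $\alpha$ with $X^{(\alpha)}\neq\emptyset$. The set $X^{(\alpha)}$ is transversally discrete, so it is a finite union of closed leaves. Moreover $K$ has height $\alpha$, because derivation commutes with finite unions of closed sets and
\[{\rm int}\,A_i\cap T_i^{(\beta)}\subset A_i^{(\beta)}\subset T_i^{(\beta)}\quad\text{for all }\beta.\]
This $\alpha$ is the \emph{depth} of $X$. In all cases, $X$ is trivial exactly when $K$ is finite.

We write $C(K)$ for the real continuous functions, and $\simeq$ for isomorphism of real Banach spaces. See \cite{RosenthalSurvey} for an account of the following results.

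\begin{theorem}\label{banachfacts}
Let $K,K'$ be infinite compact metrizable spaces and $E,E'$ Banach spaces.
\begin{enumerate}
\item (Milutin.) If $K$ is uncountable then $C(K)\simeq C([0,1])$.
\item (Bessaga--Pełczyński \cite{BP}.) If $K,K'$ are countable with heights $\alpha\le\alpha'$, then $C(K)\simeq C(K')$ if and only if $\alpha'<\alpha\cdot\omega$.
\item (Pełczyński's decomposition method.) If each of $E$ and $C(K)$ is isomorphic to a complemented subspace of the other, then $E\simeq C(K)$.
\item (Rosenthal \cite{Rosenthal}.) A complemented subspace of $C([0,1])$ with non-separable dual is isomorphic to $C([0,1])$.
\item (Primariness \cite{LP,AB,Billard}.) If $E\oplus E'\simeq C(K)$ then $E\simeq C(K)$ or $E'\simeq C(K)$.
\end{enumerate}
\end{theorem}

\section{Harmonic diffeomorphisms of the disk}\label{sectiondisk}

\subsection{Quadratic differentials and the Bers map}

For a quadratic differential $\fhi\,\d z^2$ on $\D$ put $|\fhi|_\sigma=|\fhi|/\sigma$ and $\|\fhi\|=\sup|\fhi|_\sigma$. Let $Q(\D)$ be the Banach space of holomorphic $\fhi$ with $\|\fhi\|<\infty$. We say that a sequence converges \emph{weakly} if it is bounded in norm and converges locally uniformly. Closed balls of $Q(\D)$ are compact for this convergence.

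For $\mu\in L^\infty(\D)$ with $\|\mu\|_\infty<1$, let $h^\mu$ be the quasiconformal homeomorphism of $\overline\D$ with Beltrami coefficient $\mu$ which fixes $1,i,-1$. Let $S^\mu$ be the Schwarzian derivative, outside $\overline\D$, of a quasiconformal homeomorphism of the sphere with coefficient $\mu$ on $\D$ and $0$ elsewhere. The \emph{Bers map} is $\beta(\mu)(z)=z^{-4}\overline{S^\mu(1/\bar z)}$. We use the following classical facts \cite{Ahlfors,Nag}.

\begin{enumerate}
\item[(B1)] The map $\beta$ is $G$-equivariant and antiholomorphic, with values in a bounded subset of $Q(\D)$. Its derivative at $0$ sends $\bar\psi/\sigma$ to $-\psi/2$ for every $\psi\in Q(\D)$.
\item[(B2)] One has $\beta(\mu)=\beta(\mu')$ if and only if $h^\mu=h^{\mu'}$ on the circle.
\item[(B3)] If $\mu_n\to\mu$ pointwise and $\sup_n\|\mu_n\|_\infty<1$, then $\beta(\mu_n)\to\beta(\mu)$ weakly.
\item[(B4)] The map $\beta$ is a split submersion. In particular it has an antiholomorphic local section through every $\mu$.
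\item[(B5)] If $\nu_t=t\nu+o(t)$ in $L^\infty$, then $h^{\nu_t}=\id+tV+o(t)$ uniformly on $\overline\D$. Here $V$ is continuous, depends linearly on $\nu$, and satisfies $\partial_{\bar z}V=\nu$ in $\D$.
\end{enumerate}

\subsection{Existence and uniqueness}

The \emph{Hopf differential} of a map $h:\D\to\D$ is the $\d z^2$ part of $h^\ast g_\D$.

\begin{theorem}[Wan \cite{Wan}]\label{wan}
The Hopf differential is a bijection from the orientation preserving quasiconformal harmonic diffeomorphisms of $\D$, modulo post-composition by $G$, onto $Q(\D)$. If $h$ corresponds to $\fhi$, then $h^\ast g_\D$ equals
\[g_\fhi=e^{2w}\sigma\,|\d z+\mu_\fhi\,\d\bar z|^2,\qquad \mu_\fhi=e^{-2w}\bar\fhi/\sigma,\]
where $w=w_\fhi$ is a bounded non-negative solution of
\begin{equation}\label{bochner}
\Delta w=F(w,\fhi):=e^{2w}-|\fhi|_\sigma^2\,e^{-2w}-1.
\end{equation}
\end{theorem}

In particular these diffeomorphisms are bi-Lipschitz, and $h^{\mu_\fhi}$ is one with Hopf differential $\fhi$.

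\begin{theorem}[Markovic, Benoist--Hulin]\label{schoen}
Let $k$ be an orientation preserving $c$-bi-Lipschitz diffeomorphism of $\D$. There is exactly one harmonic map $h:\D\to\D$ at bounded distance from $k$. It is an orientation preserving quasiconformal diffeomorphism, and $\sup d(h,k)$ is bounded in terms of $c$ alone.
\end{theorem}

The existence of a quasiconformal harmonic diffeomorphism with the boundary values of $k$ is the main theorem of \cite{Markovic}. Uniqueness and the uniform bound are in \cite[Theorem 1.1, Proposition 3.5 and the comment after it]{BH}. Recall that two quasiconformal homeomorphisms of $\D$ are at bounded distance exactly when they agree on the circle.

\subsection{Dependence on the Hopf differential}

\begin{lemma}[Maximum principle]\label{maximum}
Let $c>0$ and $\kappa=\min(1,c/2)$. If $y\in C^2(\D)$ satisfies $\Delta y\ge cy$ wherever $y>0$, then for all $z$ and $R$
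\[y(z)\le(\cosh R)^{-\kappa}\max_{\overline B(z,R)}y^+.\]
In particular $y\le0$ if $y$ is bounded above.
\end{lemma}

\begin{proof}
The function $\cosh d(z,\cdot)$ has Laplacian $2\cosh d(z,\cdot)$. So $\Phi=\cosh^\kappa d(z,\cdot)$ satisfies $\Delta\Phi\le2\kappa\Phi\le c\Phi$. Let $m$ be the right hand side of the inequality. Then $y-m\Phi\le0$ on $\partial B(z,R)$. At a positive interior maximum we would have $\Delta(y-m\Phi)\ge c(y-m\Phi)>0$, which is impossible.
\end{proof}

For $a>0$ the resolvent $R_a=(a-\Delta)^{-1}$ is convolution with a positive radial kernel of integral $1/a$. It acts on the space $C_b(\D)$ of bounded continuous functions with norm $1/a$. By Lemma \ref{maximum} and elliptic regularity, $w\in C_b(\D)$ solves \eqref{bochner} if and only if
\begin{equation}\label{integralform}
w-R_a\big(aw-F(w,\fhi)\big)=0.
\end{equation}

\begin{lemma}\label{dependence}
\begin{enumerate}
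\item The function $w_\fhi$ is the only bounded solution of \eqref{bochner}, and $w_\fhi\le\log(1+\|\fhi\|)$.
\item If $\fhi_n\to\fhi$ weakly, then $w_{\fhi_n}\to w_\fhi$ in $C^\infty_{loc}$ and $\sup_n\|\mu_{\fhi_n}\|_\infty<1$.
\item The map $\fhi\mapsto w_\fhi$ is real analytic from $Q(\D)$ to $C_b(\D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\partial_wF\ge2e^{2w}$, and $F(b,\fhi)\ge0$ for $b=\log(1+\|\fhi\|)$. So Lemma \ref{maximum} applies to the difference of two bounded solutions, and also to $w_\fhi-b$. This gives the first item. Uniqueness shows that $w_\fhi$, $\mu_\fhi$ and $g_\fhi$ are $G$-equivariant in $\fhi$.

In the second item the $w_{\fhi_n}$ are uniformly bounded. By interior elliptic estimates they are precompact in $C^\infty_{loc}$, and every limit is a bounded solution for $\fhi$, hence equals $w_\fhi$. It follows that $\fhi\mapsto|\mu_\fhi(0)|$ is weakly continuous. It takes values less than $1$, so its maximum on a closed ball is less than $1$. The ball is $G$-invariant, so this maximum bounds $\|\mu_\fhi\|_\infty$ on it.

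For the last item, the left side of \eqref{integralform} is a real analytic function of $(\fhi,w)\in Q(\D)\times C_b(\D)$. Fix $\fhi$ and take $a\ge\sup\partial_wF(w_\fhi,\fhi)$. The derivative in $w$ at $(\fhi,w_\fhi)$ is
\[v\mapsto v-R_a\big((a-\partial_wF)v\big).\]
Since $2\le\partial_wF\le a$, it differs from the identity by an operator of norm at most $(a-2)/a<1$. The analytic implicit function theorem and the first item conclude the proof.
\end{proof}

Define $\Psi_\D:Q(\D)\to Q(\D)$ by $\Psi_\D(\fhi)=\beta(\mu_\fhi)$. It is real analytic and $G$-equivariant, and by (B3) it preserves weak convergence. It is also injective. Indeed, if $\Psi_\D(\fhi)=\Psi_\D(\fhi')$, the harmonic maps $h^{\mu_\fhi}$ and $h^{\mu_{\fhi'}}$ are at bounded distance by (B2), and so are equal.

\subsection{Infinitesimal injectivity}

The local behavior of $\Psi_\D$ was studied by Tam and Wan \cite{TW}. We include a proof of the one statement we need.

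\begin{proposition}\label{infinitesimal}
If $\fhi,\psi\in Q(\D)$ and $\|\Psi_\D(\fhi+t\psi)-\Psi_\D(\fhi)\|=O(t^2)$, then $\psi=0$.
\end{proposition}

\begin{proof}
Put $\mu_t=\mu_{\fhi+t\psi}$ and $h_t=h^{\mu_t}$.

\emph{The variation is bounded.} By Lemma \ref{dependence} and the composition formula, the Beltrami coefficient of $h_t\circ h_0^{-1}$ is $t\nu+O(t^2)$ for some $\nu\in L^\infty$. So (B5) gives $h_t\circ h_0^{-1}=\id+tV+o(t)$, with $\partial_{\bar z}V=\nu$.

By (B4) and the hypothesis there are coefficients $\mu_t'=\mu_0+O(t^2)$ with $\beta(\mu'_t)=\beta(\mu_t)$. By (B5), $h^{\mu_t'}\circ h_0^{-1}=\id+o(t)$, and by (B2) this map agrees with $h_t\circ h_0^{-1}$ on the circle. Hence $V$ vanishes on the circle. The Cauchy--Pompeiu formula now gives
\[|V(0)|=\frac1\pi\Big|\int_\D\frac{\nu(z)}{z}\,\d x\,\d y\Big|\le2\|\nu\|_\infty.\]
The same argument applies to the pullback of the vector field $V$ by any element of $G$. So the hyperbolic norm $|V|_{g_\D}$ is bounded on $\D$.

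\emph{The variation vanishes.} Let $\rho=d(h_t,h_0)$ and $y_t=\cosh\rho-1$. We use the classical formula for the Laplacian of the distance between harmonic maps \cite{SY}, which is easily derived here. In the hyperboloid model, $\cosh\rho=-\langle h_0,h_t\rangle$ and a harmonic map satisfies $\Delta h=|\d h|^2h$. Take an orthonormal basis $e_1,e_2$ at a point of $\D$. Let $(a_i,a_i^\perp)$ and $(b_i,b_i^\perp)$ be the components of $\d h_0(e_i)$ and $\d h_t(e_i)$ in a parallel frame, tangent and normal to a geodesic through the two image points. Then
\[\langle\d h_0(e_i),\d h_t(e_i)\rangle=a_ib_i\cosh\rho+a_i^\perp b_i^\perp,\]
and therefore
\[\Delta y_t=\sum_i\Big[(a_i-b_i)^2\cosh\rho+(a_i^\perp-b_i^\perp)^2+\big((a_i^\perp)^2+(b_i^\perp)^2\big)y_t\Big].\]
Since $h_0$ is bi-Lipschitz, $\sum_i(a_i^\perp)^2\ge c$ for a constant $c>0$. Thus
\begin{equation}\label{distanceformula}
\Delta y_t\ge c\,y_t+E_t,\qquad E_t=\sum_i\big[(a_i-b_i)^2+(a_i^\perp-b_i^\perp)^2\big].
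\end{equation}
As $t\to0$, the functions $y_t/t^2$ converge locally uniformly to the bounded function $Y=\frac12|V|^2_{g_\D}\circ h_0$. Apply Lemma \ref{maximum} to $y_t$, divide by $t^2$ and let $t\to0$. This gives $Y\le(\cosh R)^{-\kappa}\sup Y$ for every $R$, so $Y=0$.

\emph{Conclusion.} We now know that $y_t=o(t^2)$ locally uniformly. For a smooth compactly supported $\chi\ge0$, \eqref{distanceformula} gives $\int\chi E_t\le\int y_t\Delta\chi=o(t^2)$. The differentials $\d h_t$ are uniformly bounded, so $|h_t^\ast g_\D-h_0^\ast g_\D|^2$ is at most a constant times $E_t$. The $\d z^2$ part of this difference is $t\psi$. Hence $\int\chi|\psi|_\sigma^2=0$ for all $\chi$.
\end{proof}

\section{Model hyperbolic metrics}\label{sectionmodels}

\subsection{Construction of model metrics}

Let $Q(X)$ be the space of continuous quadratic differentials on $X$ which are holomorphic on the leaves of $(X,g_0)$. It is a Banach space with norm
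\[\|\fhi\|=\max_{u\in\UU}|\fhi_u|_\sigma(0)=\sup_{u\in\UU}\|\fhi_u\|.\]
For $\fhi\in Q(X)$ the families $w_{\fhi_u}$, $\mu_{\fhi_u}$ and $g_{\fhi_u}$ are equivariant. By Lemma \ref{dependence} they are continuous in $u$ for the $C^\infty_{loc}$ topology. So they define a smooth function $w_\fhi$, a Beltrami differential $\mu_\fhi$ of norm less than $1$, and a metric $g_\fhi\in H(X)$. For $\fhi=0$ we recover $g_0$.

If $\fhi^n\to\fhi$ in $Q(X)$ and $u_n\to u$, then $\fhi^n_{u_n}\to\fhi_u$ weakly. The same lemma therefore shows that $\fhi\mapsto g_\fhi$ is continuous from $Q(X)$ to $H(X)$.

\subsection{Deforming hyperbolic metrics to model metrics}

Let $g\in H(X)$ and $u\in\UU$. The metric $g_u=u^\ast g$ is complete and hyperbolic. Let $k_{g,u}:(\D,g_u)\to(\D,g_\D)$ be the orientation preserving isometry which fixes $0$ and the positive real direction at $0$. It is bi-Lipschitz for $g_\D$, with a constant which is uniform in $u$ and locally uniform in $g$. It can be written in terms of exponential maps, so it depends continuously on $(g,u)$ in $C^\infty_{loc}$.

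Let $h_{g,u}$ be the harmonic map at bounded distance from $k_{g,u}$, and put $f_{g,u}=k_{g,u}^{-1}\circ h_{g,u}$. By Theorem \ref{schoen}, $f_{g,u}$ is a diffeomorphism, and it is the only harmonic map $(\D,g_\D)\to(\D,g_u)$ at bounded distance from the identity.

\begin{lemma}\label{harmoniccontinuity}
The formula $f_g\circ u=u\circ f_{g,u}$ defines an element $f_g$ of $\diffid(X)$, which depends continuously on $g\in H(X)$.
\end{lemma}

\begin{proof}
By uniqueness, $f_{g,u\circ\gamma}=\gamma^{-1}\circ f_{g,u}\circ\gamma$ for $\gamma\in G$. In particular $f_{g,u}$ commutes with the deck group of $u$. So $f_g$ is well defined and is a diffeomorphism of each leaf.

Let $(g^n,u_n)\to(g,u)$. By Theorem \ref{schoen} the distances $d(h_{g^n,u_n},k_{g^n,u_n})$ are bounded independently of $n$. So the harmonic maps $h_{g^n,u_n}$ are locally uniformly bounded. By Cheng's gradient estimate \cite[Lemma 3.4]{BH} and elliptic regularity, they are precompact in $C^\infty_{loc}$. Any limit is harmonic and at bounded distance from $k_{g,u}$, hence equals $h_{g,u}$. Thus $f_{g,u}$ is continuous in $(g,u)$ for the $C^\infty_{loc}$ topology.

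It follows that $f_g$ is a smooth bijection of the compact space $X$, so $f_g\in\dif(X)$, and that $g\mapsto f_g$ is continuous. Finally $f_{g_0}=\id$. With $g_s$ as in \eqref{contraction}, the path $s\mapsto f_{g_s}$ joins the identity to $f_g$.
\end{proof}

\begin{proposition}\label{product}
The map $Q(X)\times\diffid(X)\to H(X)$, $(\fhi,f)\mapsto f_\ast g_\fhi$, is a homeomorphism.
\end{proposition}

\begin{proof}
The map is continuous. Given $g$, let $\fhi(g)$ be the $(2,0)$ part of $f_g^\ast g$ with respect to $g_0$. It is continuous on $X$ and depends continuously on $g$. Since $u^\ast f_g^\ast g=h_{g,u}^\ast g_\D$, Theorem \ref{wan} shows that $\fhi(g)\in Q(X)$ and $f_g^\ast g=g_{\fhi(g)}$. So $g\mapsto(\fhi(g),f_g)$ is a continuous right inverse.

Conversely, suppose $g=f_\ast g_\fhi$, and let $\tilde f$ be the lift of Lemma \ref{boundedlift}. It is an isometry from $(\D,g_{\fhi_u})$ to $(\D,g_u)$, and the identity $(\D,g_\D)\to(\D,g_{\fhi_u})$ is harmonic. So $\tilde f:(\D,g_\D)\to(\D,g_u)$ is harmonic and at bounded distance from the identity. Hence $\tilde f=f_{g,u}$ for every $u$, which gives $f=f_g$ and $\fhi=\fhi(g)$.
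\end{proof}

In particular $\fhi\mapsto[g_\fhi]$ is a homeomorphism from $Q(X)$ to $T(X)$.

\subsection{Analyticity}

Let $\mu$ be a continuous Beltrami differential on $X$ of norm less than $1$. By (B1) and (B3), the family $\beta(\mu_u)$ defines an element $\beta_X(\mu)\in Q(X)$. The map $\beta_X$ is bounded, and its compositions with the functionals $\fhi\mapsto\fhi_u(0)$ are antiholomorphic. These functionals determine the norm of $Q(X)$, so $\beta_X$ is antiholomorphic.

Sullivan's Bers embedding sends $[g]\in T(X)$ to $\beta_X(\mu)$, where $\mu$ is the Beltrami coefficient of $g$ relative to $g_0$. Its image is open, and this defines the analytic structure of $T(X)$. Since $k_{g,u}$ and $h_{g,u}$ have the same boundary values, (B2) shows that the embedding sends $[g]$ to $\Psi(\fhi(g))$, where
\[\Psi:Q(X)\to Q(X),\qquad\Psi(\fhi)=\beta_X(\mu_\fhi),\qquad \Psi(\fhi)_u=\Psi_\D(\fhi_u).\]
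So the next statement says that $\fhi\mapsto[g_\fhi]$ is a real analytic diffeomorphism. It also reproves that the Bers embedding is a homeomorphism onto an open set.

\begin{proposition}\label{analytic}
The map $\Psi$ is a real analytic diffeomorphism onto an open subset of $Q(X)$.
\end{proposition}

\begin{proof}
By dominated convergence, $(R_av)_u=R_a(v_u)$ defines an operator of norm $1/a$ on $C(X)$. The proof of the last item of Lemma \ref{dependence} then applies with $Q(X)$ and $C(X)$ in place of $Q(\D)$ and $C_b(\D)$. Hence $w_\fhi$, $\mu_\fhi$ and $\Psi(\fhi)$ are real analytic in $\fhi$. Also $\Psi$ is injective, because $\Psi_\D$ is. It remains to show that every $D\Psi(\fhi)$ is invertible.

We first show that it is bounded below. If not, there are $\psi^n\in Q(X)$ of norm $1$ with $D\Psi(\fhi)\psi^n\to0$. Choose $u_n$ with $|\psi^n_{u_n}|_\sigma(0)=1$. After passing to a subsequence, $u_n\to u$ and $\psi^n_{u_n}$ converges weakly to some non-zero $\psi\in Q(\D)$. By Taylor's formula there is a constant $\Lambda$ such that, for all small $t$ and all $n$,
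\[\|\Psi_\D(\fhi_{u_n}+t\psi^n_{u_n})-\Psi_\D(\fhi_{u_n})\|\le|t|\,\|D\Psi(\fhi)\psi^n\|+\Lambda t^2.\]
The map $\Psi_\D$ preserves weak convergence, and the norm is lower semicontinuous for it. Letting $n\to\infty$ gives $\|\Psi_\D(\fhi_u+t\psi)-\Psi_\D(\fhi_u)\|\le\Lambda t^2$. This contradicts Proposition \ref{infinitesimal}.

The set of $\fhi$ for which $D\Psi(\fhi)$ is invertible is open. It is also closed, because a norm limit of invertible operators which is bounded below is invertible. It contains $0$, since $D\Psi(0)=-\frac12\id$ by (B1). So it is all of $Q(X)$.
\end{proof}

\section{The Banach space of quadratic differentials}\label{sectionbanach}

In this section $X$ is non-trivial and $K$ is a compact complete transversal. We prove the following.

\begin{theorem}\label{isomorphism}
The real Banach spaces $Q(X)$ and $C(K)$ are isomorphic.
\end{theorem}

\subsection{Sampling}

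For a bounded measurable quadratic differential $\eta$ on $\D$, the Bergman projection is
\begin{equation}\label{bergman}
P\eta(z)=\frac3\pi\int_\D\frac{(1-|\zeta|^2)^2\,\eta(\zeta)}{(1-z\bar\zeta)^4}\,\d x\,\d y,\qquad \zeta=x+iy.
\end{equation}
It is a $G$-equivariant projection onto $Q(\D)$, of norm at most $3$ \cite{Kra}. By dominated convergence it preserves weak convergence. So $(P\eta)_u=P(\eta_u)$ defines a projection of norm at most $3$ from the continuous quadratic differentials on $X$ onto $Q(X)$.

\begin{lemma}\label{sampling}
The space $Q(X)$ is isomorphic to a complemented subspace of $C(K)$.
\end{lemma}

\begin{proof}
On a flow box, choose a smooth quadratic differential of pointwise norm $1$ and use it to write $\fhi\in Q(X)$ as a function. By Cauchy's estimates, the leafwise derivative of this function is bounded on compact sets by a constant times $\|\fhi\|$.

We can therefore find a finite continuous partition of unity $(\chi_j)$ on $X$ with the following properties. Each $\chi_j$ is supported in a subset $D_j\times A_j$ of a flow box, where $D_j$ is a small disk with center $z_j$ and $A_j$ is compact. Moreover, if $e_j$ is the chosen unit differential and $\fhi=\fhi_je_j$, then
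\[|\fhi_j(z,t)-\fhi_j(z_j,t)|\le\|\fhi\|/6\quad\text{on }D_j\times A_j,\text{ for all }\fhi\in Q(X).\]

Let $K'$ be the disjoint union of the $A_j$. Define $J:Q(X)\to C(K',\C)$ by $J\fhi|_{A_j}=\fhi_j(z_j,\cdot)$. For $p\in C(K',\C)$ define the continuous differential $Ip=\sum_j\chi_j\,p|_{A_j}(t)\,e_j$. Then $\|IJ\fhi-\fhi\|\le\|\fhi\|/6$, and so $\|PIJ\fhi-\fhi\|\le\|\fhi\|/2$. Thus $PIJ$ is invertible and $J$ has a bounded left inverse.

Hence $Q(X)$ is isomorphic to a complemented subspace of $C(K'\sqcup K'\sqcup K)$. If $K$ is uncountable, so is $K'\sqcup K'\sqcup K$. If $K$ is countable, the two spaces are countable of the same height, since the height of each $A_j$ is at most the depth of $X$. In both cases $C(K'\sqcup K'\sqcup K)\simeq C(K)$ by Theorem \ref{banachfacts}.
\end{proof}

\subsection{Uncountably many leaves}

\begin{lemma}\label{nonseparable}
If $X$ has uncountably many leaves, the dual of $Q(X)$ is not separable.
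\end{lemma}

\begin{proof}
Every hyperbolic Riemann surface other than the thrice punctured sphere carries a non-zero bounded holomorphic quadratic differential \cite{Kra,Nag}. Leaves have no cusps, so each leaf $L$ carries such a differential $q_L$, of norm $1$. Choose a cover $u_L\in\UU$ of $L$ with $|u_L^\ast q_L|_\sigma(0)\ge1/2$, and define $\lambda_L(\fhi)=\fhi_{u_L}(0)/\sigma(0)$ on $Q(X)$.

Let $B=\{|\zeta|\le r\}$, where $3(1-r^2)=1/12$. If $\|\eta\|\le1$, the complement of $B$ contributes at most $1/12$ to $|P\eta|_\sigma(0)$ in \eqref{bergman}.

Let $L\neq L'$. The compact sets $u_L(B)$ and $u_{L'}(B)$ are disjoint. By Tietze's theorem there is a continuous quadratic differential $\eta$ on $X$, with $\|\eta\|\le1$, which equals $q_L$ on the first set and $0$ on the second. Since $P$ fixes $u_L^\ast q_L$, we get
\[|\lambda_L(P\eta)|\ge\tfrac12-\tfrac2{12},\qquad|\lambda_{L'}(P\eta)|\le\tfrac1{12}.\]
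As $\|P\eta\|\le3$, this gives $\|\lambda_L-\lambda_{L'}\|\ge1/12$. The real parts of the $\lambda_L$ thus form an uncountable separated subset of the real dual.
\end{proof}

\subsection{Countably many leaves}

\begin{lemma}[A peak differential]\label{peak}
Let $\D/\Gamma$ be a closed oriented hyperbolic surface. There are a holomorphic quadratic differential $\psi$ on $\D$ and a constant $\Lambda$ such that $\psi(0)=1$, $\psi$ vanishes on $\Gamma0\setminus\{0\}$, and
\[|\psi|_\sigma(z)\le\Lambda e^{-\frac32d(0,z)}.\]
\end{lemma}

\begin{proof}
Let $c=2\pi/{\rm Area}(\D/\Gamma)$. By Gauss--Bonnet, $c\le1/2$. Let $v$ be the lift to $\D$ of a solution of $\Delta v=2\pi\delta_p-c$ on $\D/\Gamma$, where $p$ is the image of $0$. Then $v$ is bounded above and has logarithmic poles on $\Gamma0$.

Since $\Delta\log(1-|z|^2)=-1$, the function $v-c\log(1-|z|^2)$ is harmonic off $\Gamma0$. Near each $z_0\in\Gamma0$ it differs from $\log|z-z_0|$ by a harmonic function. As $\D$ is simply connected, it equals $\log|s|$ for a holomorphic $s$ with simple zeros exactly on $\Gamma0$.

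Put $\psi(z)=s(z)/(zs'(0))$. Then $|\psi|$ is at most a constant times $(1-|z|^2)^{-1/2}$. The estimate follows because $1-|z|^2\le4e^{-d(0,z)}$.
\end{proof}

\begin{proposition}[Interpolation near a closed leaf]\label{interpolation}
Suppose $X$ has countably many leaves, and let $(0,t_0)$ be a point of a closed leaf in a flow box $\D\times T$. Then $t_0$ has a compact open neighborhood $A$ such that $C(A,\C)$ is isomorphic to a complemented subspace of $Q(X)$.
\end{proposition}

\begin{proof}
Choose $v_t\in\UU$, continuous in $t\in T$, with $v_t(0)=(0,t)$. Let $\Gamma$ be the deck group of $v_{t_0}$, and let $\psi$ be given by Lemma \ref{peak}. The space $T$ is countable and locally compact, so $t_0$ has a basis of compact open neighborhoods. Fix one of them, $A_0$, and $\eps>0$ such that $v_t$ maps $B(0,\eps)$ injectively into the plaque $\D\times\{t\}$ for all $t\in A_0$.

\emph{The Poincaré series.} For a compact open $A\subset A_0$ and $u\in\UU$, let
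\[Z_A(u)=\{(\gamma,t)\in G\times A:\ u\circ\gamma=v_t\}.\]
Distinct elements $(\gamma,t),(\gamma',t')$ of this set satisfy $d(\gamma0,\gamma'0)\ge\eps$. Otherwise $(0,t')=v_t(\gamma^{-1}\gamma'0)$ lies in the plaque of $t$. This forces $t=t'$, then $\gamma0=\gamma'0$, and then $\gamma=\gamma'$.

Consequently a ball of radius $R$ contains $O(e^R)$ of the points $\gamma0$. Write $\gamma_\ast\psi$ for the pushforward of $\psi\,\d z^2$. By Lemma \ref{peak}, there is $\Lambda'$, independent of $A$, $u$, $z$ and $R\geq0$, such that
\begin{equation}\label{tail}
\sum_{\substack{(\gamma,t)\in Z_A(u)\\ d(z,\gamma0)\ge R}}|\gamma_\ast\psi|_\sigma(z)\le\Lambda'e^{-R/2}.
\end{equation}
For $p\in C(A,\C)$ we may therefore define
\[(\Theta p)_u=\sum_{(\gamma,t)\in Z_A(u)}p(t)\,\gamma_\ast\psi\ \in Q(\D).\]
This family is equivariant and has norm at most $\Lambda'\|p\|_\infty$.

\emph{Continuity.} Let $u_n\to u$. Since $A$ is compact, any sequence $(\gamma_n,t_n)\in Z_A(u_n)$ with $\gamma_n0$ bounded has a subsequence converging to an element of $Z_A(u)$.

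Conversely, let $(\gamma,t)\in Z_A(u)$. For large $n$ the point $u_n(\gamma0)$ lies in a plaque $\D\times\{t_n\}$, with $t_n\to t$, and $t_n\in A$ because $A$ is open. The frames $u_n\circ\gamma$ and $v_{t_n}$ are based in the same plaque and both tend to $v_t$. So there are $\gamma_n\to\gamma$ with $(\gamma_n,t_n)\in Z_A(u_n)$. By the separation property, this is eventually the only element of $Z_A(u_n)$ near $(\gamma,t)$.

Together with \eqref{tail}, this shows that $(\Theta p)_{u_n}\to(\Theta p)_u$ locally uniformly. Thus $\Theta$ is a bounded operator from $C(A,\C)$ to $Q(X)$.

\emph{Evaluation.} Define $E:Q(X)\to C(A,\C)$ by $E\fhi(t)=\fhi_{v_t}(0)$. The element $(\id,t)$ of $Z_A(v_t)$ contributes $p(t)$ to $E\Theta p(t)$. Hence
\[\|E\Theta-\id\|\le\sup_{t\in A}\ \sum_{(\gamma,t')\in Z_A(v_t),\ \gamma\neq\id}|\gamma_\ast\psi(0)|.\]
We claim that the right side tends to $0$ as $A$ shrinks to $t_0$. By \eqref{tail} it is enough to consider the terms with $d(0,\gamma0)\le R$, for a fixed $R$, and their number is bounded.

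So suppose $v_{t_n}\circ\gamma_n=v_{t_n'}$, where $t_n,t'_n\to t_0$ and $\eps\le d(0,\gamma_n0)\le R$. Any limit $\gamma$ of the $\gamma_n$ satisfies $v_{t_0}\circ\gamma=v_{t_0}$ and $\gamma0\ne0$. Then $\gamma^{-1}0\in\Gamma0\setminus\{0\}$, so $\gamma_\ast\psi(0)=0$. This proves the claim.

For small $A$ the operator $E\Theta$ is therefore invertible, and $\Theta$ has a bounded left inverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{isomorphism}]
If $X$ has uncountably many leaves, combine Lemmas \ref{sampling} and \ref{nonseparable} with items 1 and 4 of Theorem \ref{banachfacts}.

Otherwise let $\alpha\ge1$ be the depth of $X$. Apply Proposition \ref{interpolation} at a point of $X^{(\alpha)}$, which is a union of closed leaves. The set $A$ is open in $T$ and meets $T^{(\alpha)}$, so it has height $\alpha$. Hence $C(A,\C)\simeq C(A\sqcup A)\simeq C(K)$, and $C(K)$ is isomorphic to a complemented subspace of $Q(X)$. We conclude by Lemma \ref{sampling} and item 3 of Theorem \ref{banachfacts}.
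\end{proof}

\section{Product structure, contractibility and classification}\label{sectionconclusion}

\subsection{Non-orientable laminations}

We now drop the orientation hypothesis. Let $\widehat X$ be the double cover of $X$ formed by the orientations of the tangent planes to the leaves, and let $\tau$ be its deck involution. Then $\widehat X$ is oriented, and $H(X)$ is the set of $\tau$-invariant metrics in $H(\widehat X)$.

The map $\fhi\mapsto\overline{\tau^\ast\fhi}$ is an antilinear isometric involution of $Q(\widehat X)$. We define $Q(X)$ as its fixed subspace. When $X$ is oriented this agrees with the earlier definition.

By the uniqueness statements of Section \ref{sectiondisk}, the maps $\fhi\mapsto g_\fhi$ and $g\mapsto(\fhi(g),f_g)$ are $\tau$-equivariant. If $g$ is invariant, so is the path \eqref{contraction}. Hence the isotopy $f_{g_s}$ descends to $X$, and $f_g$ defines an element of $\diffid(X)$. Conversely, every isotopy of $X$ starting at the identity lifts to one of $\widehat X$ commuting with $\tau$. So Proposition \ref{product} holds for $X$.

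The Bers map commutes with complex conjugation of the disk, so $\Psi$ commutes with the involution. Being an analytic diffeomorphism onto an open set, it restricts to an analytic diffeomorphism from $Q(X)$ onto an open subset of $Q(X)$. This defines the analytic structure of $T(X)$, and Proposition \ref{analytic} holds for $X$.

Finally, suppose $X$ is non-trivial. It has countably many leaves if and only if $\widehat X$ does, and then the depths agree. So
\[Q(X)\oplus iQ(X)=Q(\widehat X)\simeq C(K).\]
By item 5 of Theorem \ref{banachfacts}, $Q(X)\simeq C(K)$. Thus Theorem \ref{isomorphism} also holds for $X$.

\subsection{Proofs of Theorems \ref{theorema}, \ref{theoremb} and \ref{theoremc}}

\begin{proof}[Proof of Theorem \ref{theoremb}]
The two maps have the stated properties by Propositions \ref{product} and \ref{analytic}. The first is equivariant when $\diffid(X)$ acts on itself by left multiplication, so it trivializes $H(X)\to T(X)$.
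\end{proof}

\begin{proof}[Proof of Theorem \ref{theorema}]
By Theorem \ref{theoremb}, $T(X)$ is real analytically diffeomorphic to $Q(X)$. By Theorems \ref{isomorphism} and \ref{banachfacts},
\[Q(X)\simeq C(K)\simeq C(K\sqcup K)\simeq C(K,\R^2).\]
Exponentiating the first coordinate gives a real analytic diffeomorphism from $C(K,\R^2)$ to $C(K,\R_+^\ast\times\R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoremc}]
As in \cite{EE,AL}, this follows from the product structure. By Theorem \ref{theoremb}, $\diffid(X)$ is homeomorphic to a retract of $H(X)$, and $H(X)$ is contractible by \eqref{contraction}.
\end{proof}

\subsection{Classification: proof of Corollary \ref{corod}}

\begin{proof}[Proof of Corollary \ref{corod}]
Let $K,K'$ be compact complete transversals of the two laminations. Their Teichmüller spaces are real analytically diffeomorphic to $C(K)$ and $C(K')$. These are homeomorphic, by Kadec's theorem that all infinite dimensional separable Banach spaces are homeomorphic \cite{Kadec}.

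A linear isomorphism is a real analytic diffeomorphism, and the derivative of a $C^1$ diffeomorphism is a linear isomorphism. So both kinds of diffeomorphism exist exactly when $C(K)\simeq C(K')$. The dual of $C(K)$ is separable if and only if $K$ is countable. The criterion now follows from items 1 and 2 of Theorem \ref{banachfacts}.
\end{proof}

Every case of the classification occurs, as one sees from the products $\Sigma\times K$ with $\Sigma$ a closed oriented hyperbolic surface.

\begin{remark}\label{notholomorphic}
These products also show that Theorem \ref{theorema} has no holomorphic version. As a space of maps into a half-plane, $C(K,\R_+^\ast\times\R)$ is biholomorphic to the unit ball of $C(K,\C)$. This ball is homogeneous, so its Carathéodory and Kobayashi metrics coincide, and the same holds for its holomorphic retracts. Restriction to a leaf, together with the inclusion of the structures which are constant along $K$, makes $T(\Sigma)$ a holomorphic retract of $T(\Sigma\times K)$. But the two metrics differ on $T(\Sigma)$, by a theorem of Markovic \cite{MarkovicCara}.
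\end{remark}

\end{document}
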